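\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\sL}{\mathsf L}
\newcommand{\sK}{\mathsf K}
\newcommand{\sB}{\mathsf B}
\newcommand{\sT}{\mathsf T}
\newcommand{\sS}{\mathsf S}
\newcommand{\ap}{\mathsf a^+}
\newcommand{\am}{\mathsf a^-}
\newcommand{\one}{\mathbf 1}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\nr}[1]{[\![#1]\!]}

\begin{document}

\title[Decoupling for the colored stochastic six vertex model]
{Decoupling and shift couplings for the\\ colored stochastic six vertex model}
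\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in the colored stochastic six vertex model the paths crossing a rectangle horizontally and the paths crossing it vertically become independent after conditioning on a Hall-Littlewood random partition. The partition comes from a randomized correspondence of RSK type which keeps track of the colors of both families. Combining it with randomized versions of promotion and evacuation, we construct explicit couplings under which the shift invariance of Borodin, Gorin, and Wheeler and the flip invariance of Galashin hold almost surely.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

Integrable models in the Kardar-Parisi-Zhang (KPZ) class have distributional symmetries which cannot be seen from their definitions. A central example is the \emph{shift invariance} of the colored stochastic six vertex model \cite{BGW22}: the joint law of suitably ordered height functions does not change when one of them is translated. This property descends to directed polymers, the KPZ equation, and the Airy sheet. It was proved by Lagrange interpolation, and the authors of \cite{BGW22} note that they were unable to find a bijective argument. Galashin \cite{Gal21} derived it, along with many generalizations, from a \emph{flip invariance} which he established by a computation in the Hecke algebra.

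For last passage percolation and the log-gamma polymer, Dauvergne \cite{Dau22} found a probabilistic mechanism behind such symmetries, called \emph{decoupling}. Passage times across a box in the horizontal direction and in the vertical direction are conditionally independent given the Robinson-Schensted-Knuth (RSK) shape of the box. His argument uses the deterministic RSK and geometric RSK correspondences and does not cover the vertex model. The problem of finding useful couplings of the two sides of shift invariance for the vertex model was recently posed by Petrov \cite{Pet26}.

In this paper we solve this problem and extend decoupling to the vertex model. Our results are as follows:
\begin{itemize}
\item We construct a randomized correspondence between configurations in a rectangle and pairs of colored arrays of the same shape (Theorem \ref{thm:corr}). One array records the paths crossing horizontally, and the other one the paths crossing vertically.
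\item We deduce a decoupling theorem (Theorem \ref{thm:dec} and Corollary \ref{cor:box}), and from it a correlation inequality (Corollary \ref{cor:pos}).
\item We construct explicit couplings which turn flip and shift invariance into almost sure identities (Theorem \ref{thm:coup} and Corollary \ref{cor:BGW}).
\end{itemize}
All statements hold for arbitrary inhomogeneous spectral parameters. We now formulate them precisely.

\subsection{The model}\label{sub:model}

Fix $t\in(0,1)$ and positive parameters $x_1,x_2,\dots$ and $y_1,y_2,\dots$ with $x_iy_j<1$. Every edge of the square lattice carries an integer \emph{color}, and colors propagate up and to the right. Attach independent uniform random variables $\xi_{ij}\in[0,1]$ to the vertices, where $i$ is the column and $j$ is the row. Suppose that the color $\alpha$ enters the vertex $(i,j)$ from the left and $\beta$ enters from below, and set $z=x_iy_j$. If
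\begin{equation}\label{eq:rule}
\xi_{ij}<t^{\one_{\alpha<\beta}}\,\frac{1-z}{1-tz},
\end{equation}
the two paths cross, so that $\alpha$ exits to the right and $\beta$ exits upwards. Otherwise they both turn. This is the \emph{colored stochastic six vertex model} \cite{KMMO16}, \cite{BW22}. The rule commutes with applying a weakly increasing function to all colors, an operation known as \emph{color merging}.

In the rectangle $[1,M]\times[1,N]$ we take the following boundary conditions. Positive colors $a=(a_1,\dots,a_N)$ enter the rows from the left, and negative colors $c=(c_1,\dots,c_M)$ enter the columns from below. They may come in any order and may repeat. Let $H_j$ be the color exiting row $j$ on the right if this color is positive, and $H_j=0$ otherwise. Let $V_i$ be the color exiting column $i$ at the top if this color is negative, and $V_i=0$ otherwise. Thus $H=(H_1,\dots,H_N)$ and $V=(V_1,\dots,V_M)$ describe the paths crossing the rectangle horizontally and vertically.

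\subsection{Decoupling}

Let $P_\lambda$ be the Hall-Littlewood polynomials \cite[Ch. III]{Mac95}. Write $(t;t)_m=\prod_{r=1}^m(1-t^r)$ and $b_\lambda=\prod_{k\ge1}(t;t)_{m_k(\lambda)}$, where $m_k(\lambda)$ is the number of parts equal to $k$. In Definition \ref{def:array} we introduce polynomials $F^a_\lambda(H;y)$ in $y_1,\dots,y_N$. They are nonnegative for positive $y$, do not depend on $M,x,c$, and satisfy $\sum_HF^a_\lambda(H;y)=P_\lambda(y)$.

\begin{theorem}[Decoupling]\label{thm:dec}
The model in the rectangle can be coupled with a random partition $\lambda$ in such a way that
\begin{equation}\label{eq:dec}
\mathrm{Prob}(\lambda,H,V)=\prod_{i=1}^M\prod_{j=1}^N\frac{1-x_iy_j}{1-tx_iy_j}\cdot b_\lambda\,F^a_\lambda(H;y)\,F^{-c}_\lambda(-V;x).
\end{equation}
In particular, $\lambda$ is distributed according to the Hall-Littlewood measure, and $H$ and $V$ are conditionally independent given $\lambda$.
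\end{theorem}

\begin{example}
Take $M=N=2$, $a=(1,2)$, $c=(-1,-2)$, $H=(0,1)$, and $V=(0,-1)$. Only one-row partitions contribute, and $F^a_{(k)}(H;y)=(1-t)\sum_{0<r<k}y_1^ry_2^{k-r}$. The sum of \eqref{eq:dec} over $\lambda$ equals
\[
\frac{(1-t)^3x_1x_2y_1y_2\,(1-x_1x_2y_1y_2)}{\prod_{i,j}(1-tx_iy_j)},
\]
which is the total probability of the two configurations with these $H$ and $V$.
\end{example}

Decoupling also holds for a box inside a larger system. Consider the quadrant $\mathbb Z_{\ge1}^2$, with the color $j$ entering row $j$ and the color $-i$ entering column $i$. Fix a box $B=[i_0,i_1]\times[j_0,j_1]$. Let $\mathcal H$ record the positions of the colors $j_0,\dots,j_1$ on all horizontal edges in the rows $j_0,\dots,j_1$, except the edges joining two vertices of $B$. Let $\mathcal V$ similarly record the colors $-i_0,\dots,-i_1$ on the vertical edges in the columns $i_0,\dots,i_1$. Then $\mathcal H$ determines the height functions associated with all boxes $[1,i]\times[k,j]$ crossing $B$ horizontally, and $\mathcal V$ plays the same role in the vertical direction.

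\begin{corollary}\label{cor:box}
On an extension of the probability space there is a partition $\lambda$, distributed according to the Hall-Littlewood measure with parameters $x_{i_0},\dots,x_{i_1}$ and $y_{j_0},\dots,y_{j_1}$, given which $\mathcal H$ and $\mathcal V$ are independent.
\end{corollary}

\begin{corollary}\label{cor:pos}
Assume that $x_i=y_i$ for all $i$, and that $B$ is symmetric about the diagonal. Let $\mathcal V^*$ be the mirror image of $\mathcal V$ with the colors negated. Then $\mathcal H$ and $\mathcal V^*$ are conditionally i.i.d.\ given $\lambda$. Hence $\mathrm{Cov}\bigl(f(\mathcal H),f(\mathcal V^*)\bigr)\ge0$ for every bounded measurable real function $f$.
\end{corollary}

\subsection{Couplings for flips and shifts}

Return to the rectangle and let $a_j=j$. Identify $H$ with the set of pairs $\{(H_j,j)\colon H_j>0\}$, each consisting of the entrance row and the exit row of a path. For an interval $Q\subseteq[1,N]$ put $H_Q=H\cap(Q\times Q)$.

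\begin{theorem}\label{thm:coup}
Let $a_j=j$, let $c$ be arbitrary, and let $\omega$ be a sample of the model in the rectangle. There are explicit Markov procedures turning $\omega$ into a configuration $\omega'$, with crossing data $H',V'$, as follows.
\begin{enumerate}
\item[(i)] \emph{(Flip)} $\omega'$ has the law of the model with row parameters $(y_N,\dots,y_1)$, and almost surely
\[
V'=V,\qquad H'=\{(N+1-j,\,N+1-p)\colon(p,j)\in H\}.
\]
\item[(ii)] \emph{(Shift, $N\ge2$)} $\omega'$ has the law of the model with $y_1$ and $y_N$ interchanged, and almost surely
\[
V'=V,\qquad H'_{[2,N-1]}=H_{[2,N-1]},\qquad |H'_{[2,N]}|=|H_{[1,N-1]}|.
\]
\end{enumerate}
Both procedures preserve the partition $\lambda$ of Theorem \ref{thm:dec}.
\end{theorem}

Equality in law always implies that some coupling exists, so the content of the theorem is in the construction. It does not use the known invariances. It consists of $2MN+O(M+N^2)$ steps, each of which resamples one auxiliary particle configuration, given its neighbors, from explicit product weights. Since $\lambda$ is preserved, both invariances also hold conditionally on $\lambda$.

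Part (i) realizes the flip theorem of \cite{Gal21}. To state the consequence of part (ii), take the quadrant with the color $j$ entering row $j$ and the color $0$ entering every column. Let $\mathfrak h^{\ge k}(X,Y)$ be the number of paths of colors $\ge k$ leaving $[1,X]\times[1,Y]$ through its right side.

\begin{corollary}\label{cor:BGW}
Let $X\ge1$ and $1\le k\le Y$. This model and the model with $y_k$ and $y_{Y+1}$ interchanged, whose height function we denote by $\widetilde{\mathfrak h}$, can be explicitly coupled so that almost surely
\[
\widetilde{\mathfrak h}^{\ge k+1}(X,Y+1)=\mathfrak h^{\ge k}(X,Y),
\]
while $\widetilde{\mathfrak h}^{\ge k'}(X',Y')=\mathfrak h^{\ge k'}(X',Y')$ for all triples with
\[
1\le k'\le k,\quad X'\le X,\quad Y'>Y\qquad\text{or}\qquad k'>k,\quad X'\ge X,\quad Y'\le Y.
\]
\end{corollary}

This is an almost sure form of \cite[Theorem 1.2]{BGW22}. We do not construct couplings for the further symmetries of skew domains found in \cite{Gal21}.

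\subsection{Methods and related work}

The connection between the uncolored model and Hall-Littlewood processes was established in \cite{BBW16} and \cite{BM18}. Colored versions based on the colored $q$-boson model appear in \cite{BW22}, \cite{AB24}, and \cite{ACH24}. Our $F^a_\lambda$ are partition functions of this kind. In those works the bosons carry a single family of colors, while decoupling concerns two families at once.

We therefore let each boson carry a \emph{pair} of colors, one positive and one negative. The resulting operators belong to the $q$-oscillator solutions of the Yang-Baxter equation, cf.\ \cite{BS06}, \cite{Tsu19}. We need a version with nonnegative weights, and we verify its properties directly. To turn identities into Markov moves we use bijectivisation and the construction of a random field from a skew Cauchy identity, both due to Bufetov and Petrov \cite{BP19}, with the choice of transition probabilities going back to \cite{DF90}.

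For the couplings we grow an array by adding rows either above or below it, and show that these operations commute. The proof adapts a standard relation between a monodromy matrix and its inverse, cf.\ \cite[Ch. 1]{Mol07}. The moves are then arranged as in Fomin's growth diagrams for promotion and evacuation \cite[Appendix 1 to Ch. 7]{Sta99}.

\subsection{Outline}

Section \ref{sec:chain} introduces the oscillator chain. In Section \ref{sec:corr} we construct the correspondence and prove decoupling. In Section \ref{sec:below} we establish the commutation of the two ways of adding a row, and in Section \ref{sec:coup} we assemble the couplings.

\section{An oscillator chain with two families of colors}\label{sec:chain}

Here we define the auxiliary vertex model and collect its algebraic properties.

\subsection{Sites and lines}

Fix $n,n'\ge1$. The colors are $-n',\dots,-1,1,\dots,n$. A \emph{site} is a triple $s=(k,i,c)$ consisting of a \emph{level} $k\ge1$, a positive color $i$, and a negative color $c$. A \emph{state} $A$ places $A(s)\ge0$ particles at each site, finitely many in total. Its \emph{shape} $\lambda(A)$ is the partition in which a particle at level $k$ contributes a part $k$. We write $|A|$ and $\ell(A)$ for the size and the length of $\lambda(A)$.

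There are two types of lines, $\sL$ and $\sK$. For colors $d\ne d'$ put $w(d,d')=t$ if $d>d'$ and $w(d,d')=1$ if $d<d'$, except that in type $\sK$ these two values are interchanged when both colors are negative. In both types $w(d,d')w(d',d)=t$. Given a site $(k,i,c)$ and a color $d\notin\{i,c\}$, define $\varepsilon(d)\in\{0,1\}$ by
\begin{equation}\label{eq:eps}
t^{\varepsilon(d)}=w(i,d)/w(c,d).
\end{equation}
Thus $\varepsilon(d)=1$ means $c<d<i$ in type $\sL$, and it means $0<d<i$ or $d<c$ in type $\sK$.

\begin{definition}\label{def:line}
A \emph{line} carries a color and visits the levels in decreasing order. Within a level it runs through $c=-1,\dots,-n'$, and for each $c$ through $i=1,\dots,n$. At a site $(k,i,c)$ with $m$ particles:
\begin{itemize}
\item a line of color $i$ either passes with weight $1$, or \emph{deposits} a particle with weight $1$ and acquires the color $c$;
\item a line of color $c$ either passes with weight $1$, or \emph{picks up} a particle with weight $1-t^m$ and acquires the color $i$;
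\item a line of any other color $d$ passes with weight $t^{m\varepsilon(d)}$.
\end{itemize}
Let $\langle A'|\sL(a\to b)|A\rangle$ be the weight of the trajectory of type $\sL$ which comes from infinity with the color $a$, transforms $A$ into $A'$, and exits with the color $b$. There is at most one such trajectory, and the weight is zero if there is none. Define $\sK(a\to b)$ in the same way. A subscript $y$, as in $\sL_y$, indicates an additional factor $y^{r}$, where $r$ is the absolute value of $|A'|-|A|$.
\end{definition}

Deposits and pickups alternate along a line. So the number of particles with a given positive color $i$ changes by $\one_{a=i}-\one_{b=i}$, and the number with a given negative color $c$ changes by $\one_{b=c}-\one_{a=c}$. We refer to this as \emph{conservation of colors}.

Let us truncate the chain at a level $k_0$. Denote by $\sT(u)$ the operator of a line (of either type) which visits the levels $k_0,\dots,1$ and receives a factor $u$ whenever it leaves a level with a positive color. It acts on the color of the line and on the state. The number of these factors is $k_0\one_{a>0}-(|A'|-|A|)$. Hence $|A'|\ge|A|$ for $a>0$ and $|A'|\le|A|$ for $a<0$, and on the truncated chain
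\begin{equation}\label{eq:TL}
\sT(u)(a\to b)=\begin{cases}u^{k_0}\,\sL_{1/u}(a\to b),&a>0,\\ \sL_u(a\to b),&a<0,\end{cases}
\end{equation}
with the same formula in type $\sK$.

\subsection{Yang-Baxter equation}

For a total order $\prec$ on the colors define an operator on the colors of two lines by $R^\prec(z)|d,d\rangle=(1-tz)|d,d\rangle$ and
\begin{equation}\label{eq:R}
R^\prec(z)|d,d'\rangle=(1-z)\,w(d,d')\,|d,d'\rangle+(1-t)\,z^{\one_{d\prec d'}}\,|d',d\rangle,\qquad d\ne d'.
\end{equation}
We call the two summands the \emph{crossing} and the \emph{exchange} term, and omit $\prec$ for the usual order. In type $\sL$ the operator $R(z)/(1-tz)$ is the transition rule \eqref{eq:rule}, with the first line vertical and the second one horizontal.

\begin{proposition}\label{prop:YB}
For two lines of the same type and $z=u_1/u_2$ we have
\begin{equation}\label{eq:YB}
R(z)\,\sT_2(u_2)\,\sT_1(u_1)=\sT_1(u_1)\,\sT_2(u_2)\,R(z),
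\end{equation}
where the subscripts label the lines.
\end{proposition}

\begin{proof}
Let $\sS$ be the operator of a single site $(k,i,c)$. Suppose that $c$ immediately precedes $i$ in $\prec$, and let $\prec'$ be obtained by transposing these two colors. We claim that
\begin{equation}\label{eq:site}
R^{\prec'}(z)\,\sS_2\sS_1=\sS_1\sS_2\,R^{\prec}(z).
\end{equation}
Both sides are affine in $z$. At $z=1$ both $R$'s are $(1-t)$ times the permutation of the two colors, and \eqref{eq:site} is trivial. So take $z=0$.

If neither incoming color is in $\{i,c\}$, then $\sS_1\sS_2$ is a scalar symmetric in the two colors, and the claim is clear.

Suppose that exactly one incoming color $d$ is outside $\{i,c\}$. The coefficient of the exchange term is the same for $i$ and $c$ and for $\prec$ and $\prec'$, so the exchange terms agree as at $z=1$. The crossing terms agree trivially when the other line just passes. For a deposit by the first line they agree because $w(c,d)\,t^{(m+1)\varepsilon(d)}=w(i,d)\,t^{m\varepsilon(d)}$ by \eqref{eq:eps}. A pickup is the same identity with $m$ lowered by one. When the second line deposits or picks up, use $w(d,c)=t^{\varepsilon(d)}w(d,i)$ instead.

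Finally, let both colors be in $\{i,c\}$, and write $+$ for $i$ and $-$ for $c$. The deposit and pickup operators $\ap,\am$ satisfy $\am\ap=1-t+t\,\ap\am$. Using this relation, one finds that both sides of \eqref{eq:site} act as
\begin{align*}
|{++}\rangle&\mapsto|{++}\rangle+\ap|{+-}\rangle+\ap|{-+}\rangle+(\ap)^2|{--}\rangle,\\
|{--}\rangle&\mapsto|{--}\rangle+\am|{+-}\rangle+\am|{-+}\rangle+(\am)^2|{++}\rangle,\\
|{-+}\rangle&\mapsto|{-+}\rangle+\am\ap|{+-}\rangle+\am|{++}\rangle+\ap|{--}\rangle,\\
|{+-}\rangle&\mapsto\bigl(t+(1-t)\am\ap\bigr)|{+-}\rangle+\am\ap|{-+}\rangle+\am|{++}\rangle+\ap|{--}\rangle.
\end{align*}
This proves \eqref{eq:site}.

Start from the usual order and apply \eqref{eq:site} to the sites of one level in the order of Definition \ref{def:line}. First $-1$ moves past $1,\dots,n$, then $-2$ does, and so on, so that the required adjacency always holds. We end with the order $\prec_*$ in which all positive colors precede all negative ones, and the order within each family is unchanged. Let $\Delta$ multiply by $u_1$ if the first color is positive, and by $u_2$ if the second one is. Then $R(z)\Delta=\Delta R^{\prec_*}(z)$. Indeed, only the exchange terms on $|c,i\rangle$ and $|i,c\rangle$ need to be compared, and both comparisons reduce to $u_1=zu_2$. This gives \eqref{eq:YB} for one level, and hence for any number of levels.
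\end{proof}

\subsection{Symmetries}

Define
\[
\inv(A)=\sum_k\sum_{i<i',\ c<c'}A(k,i,c)A(k,i',c'),\qquad \nr A=t^{-\inv(A)}\prod_s(t;t)_{A(s)}.
\]
The \emph{transposed order} on a level runs through $i=1,\dots,n$, and for each $i$ through $c=-1,\dots,-n'$.

\begin{lemma}\label{lem:order}
Passing to the transposed order does not change $\langle A'|\sK(a\to b)|A\rangle$, and multiplies $\langle A'|\sL(a\to b)|A\rangle$ by $t^{\inv(A)-\inv(A')}$.
\end{lemma}

\begin{proof}
The transposed order is reached by swapping consecutive sites $s'=(k,i',c')$ and $s=(k,i,c)$ with $i<i'$ and $c<c'$, once for each such pair. Originally $s'$ comes first. Let $m',m$ be the numbers of particles there. The line changes its color at no more than one of the two sites.

In type $\sK$ both $i'$ and $c'$ pass $s$ with weight $1$, and both $i$ and $c$ pass $s'$ with weight $t^{m'}$. So the swap has no effect. In type $\sL$ the colors $i',c'$ pass $s$ with weights $1,t^m$, and the colors $i,c$ pass $s'$ with weights $t^{m'},1$. So the swap divides the weight by $t$ raised to the increment of $mm'$.
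\end{proof}

Put $A^*(k,i,c)=A(k,-c,-i)$. This is a state of the chain with $n$ and $n'$ interchanged, and $\nr{A^*}=\nr A$.

\begin{lemma}\label{lem:dual}
We have $\nr{A'}\,\langle A'|\sL(a\to b)|A\rangle=\nr A\,\langle A^*|\sL(-a\to-b)|A'^*\rangle$.
\end{lemma}

\begin{proof}
Negate all colors and interchange the initial and the final state. The condition $c<d<i$ is preserved. A deposit $m\to m+1$ of weight $1$ becomes a pickup of weight $(t;t)_{m+1}/(t;t)_m$, and vice versa. The standard order of the sites becomes the transposed one, so Lemma \ref{lem:order} accounts for the powers of $t$.
\end{proof}

\subsection{Merging colors}

Set $I(A)(k,i)=\sum_cA(k,i,c)$ and $J(A)(k,c)=\sum_iA(k,i,c)$. These are states of the chains with one negative color and with one positive color, respectively. When there is only one negative color, the types $\sL$ and $\sK$ coincide. We then denote the line by $\sB(a\to h)$, where $h=0$ stands for the negative color. This is the colored $q$-boson model of \cite{BW22}.

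\begin{lemma}\label{lem:merge}
\begin{enumerate}
\item[(a)] For any $A$ and $a$, and any state $J'$ and color $b^\circ$ of the chain with one positive color,
\[
\sum_{A'\colon J(A')=J'}\ \sum_{b\colon\min(b,1)=b^\circ}\langle A'|\sL(a\to b)|A\rangle=\langle J'|\sL(\min(a,1)\to b^\circ)|J(A)\rangle.
\]
\item[(b)] For $a>0$, $h\ge0$, and $I'=I(A')$,
\[
\sum_{A\colon I(A)=I}\ \sum_{b\colon\max(b,0)=h}\frac{\nr I}{\nr A}\,\langle A'|\sL(a\to b)|A\rangle=\frac{\nr{I'}}{\nr{A'}}\,\langle I'|\sB(a\to h)|I\rangle.
\]
\item[(c)] For $a>0$ and any fixed color $b$,
\[
\sum_{A'\colon I(A')=I'}\langle A'|\sK(a\to b)|A\rangle=\langle I'|\sB(a\to\max(b,0))|I(A)\rangle.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider the block of consecutive sites with fixed $k$ and $c$. Let $m_i$ be their occupation numbers, $m=\sum_im_i$, and $m_{>i}=\sum_{i'>i}m_{i'}$. A negative color $d\ne c$ passes the block with weight $t^{m\one_{d>c}}$. The color $c$ passes with weight $1$, or turns into $i$ with weight $(1-t^{m_i})t^{m_{>i}}$, and the latter weights sum to $1-t^m$. A positive color $d$ leaves as $c$ with weight $1$, and it leaves with a positive color with total weight
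\[
t^{m_{>d}}+\sum_{i>d}(1-t^{m_i})\,t^{m_{>i}}=1.
\]
These are the weights of a single site with $m$ particles, and they do not depend on which positive color enters. Summing block by block, starting from the exit, gives the claim.

(b) Apply Lemma \ref{lem:dual}, then (a), and then Lemma \ref{lem:dual} again.

(c) Use the transposed order, and consider a block with fixed $k$ and $i$, with occupation numbers $m_c$ summing to $m$. This time we fix the color leaving the block and sum over the entering negative color. A positive color $d\ne i$ passes with weight $t^{m\one_{d<i}}$. If the line leaves with the color $i$, then it entered as $i$, with weight $1$, or with a negative color, with total weight $\sum_c(1-t^{m_c})t^{m_{>c}}=1-t^m$. If it leaves with a negative color $d$, then it entered as $i$, with weight $1$, or with a negative color, with total weight $t^{m_{>d}}+\sum_{c>d}(1-t^{m_c})t^{m_{>c}}=1$. These are the weights of $\sB$, and they do not depend on which negative color leaves. Now sum block by block, starting from infinity, where the color is $a$.
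\end{proof}

If $n=n'=1$, a state is a partition. A line entering with the positive color changes $\lambda$ to $\lambda'$ only if $\lambda'/\lambda$ is a horizontal strip, and its weight is the product of $1-t^{m_k(\lambda)}$ over all $k$ with $m_k(\lambda')=m_k(\lambda)-1$. This is the Hall-Littlewood branching coefficient \cite[Ch. III.5]{Mac95}. Therefore, by (a),
\begin{equation}\label{eq:HL}
\sum_{h\ge0}\ \sum_{I'\colon\lambda(I')=\lambda'}\langle I'|\sB_y(a\to h)|I\rangle=P_{\lambda'/\lambda(I)}(y),\qquad a>0.
\end{equation}

\begin{definition}\label{def:array}
An \emph{array} $\rho$ with entrances $a=(a_1,\dots,a_N)$ and parameters $y=(y_1,\dots,y_N)$ consists of states $\varnothing=I^0,I^1,\dots,I^N$ and \emph{exits} $H=(H_1,\dots,H_N)$. Its shape is $\lambda(I^N)$, and its weight is
\[
\wt(\rho)=\prod_{j=1}^N\langle I^j|\sB_{y_j}(a_j\to H_j)|I^{j-1}\rangle.
\]
Let $F^a_\lambda(H;y)$ be the total weight of the arrays with shape $\lambda$ and exits $H$.
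\end{definition}

These weights do not depend on $n\ge\max_ja_j$, and \eqref{eq:HL} implies that $\sum_HF^a_\lambda(H;y)=P_\lambda(y)$.

\section{The correspondence and decoupling}\label{sec:corr}

In this section we pass from a configuration in the rectangle to a pair of arrays. Take $n,n'$ so large that the chain contains all boundary colors.

\subsection{Moves}

Suppose that two probability measures $\mu,\mu'$ on countable sets have the same image under maps to a common set. Given a sample from $\mu$, keep its image and draw a sample from $\mu'$ conditioned on this image. The result has the law $\mu'$, and the same recipe leads back from $\mu'$ to $\mu$. We call this operation a \emph{move}. It is a bijectivisation, in the sense of \cite[Section 2]{BP19}, of the identities expressing the equality of the two images.

\subsection{A skew Cauchy identity}

Let $W_z(\alpha,\beta\to\alpha',\beta')$ be the probability that the colors $\alpha,\beta$ entering a vertex from the left and from below exit as $\alpha'$ on the right and $\beta'$ at the top.

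\begin{proposition}\label{prop:Cauchy}
Let $a>0>c$ and $z=xy<1$. For all colors $\alpha',\beta'$ we have the following identity of matrix elements:
\begin{equation}\label{eq:Cauchy}
\sum_{\alpha,\beta}W_z(\alpha,\beta\to\alpha',\beta')\,\sL_y(a\to\alpha)\,\sL_x(c\to\beta)=\frac{1-z}{1-tz}\,\sL_x(c\to\beta')\,\sL_y(a\to\alpha').
\end{equation}
\end{proposition}

\begin{proof}
Fix the initial and the final state. Apply \eqref{eq:YB} with $u_1=x$ and $u_2=1/y$ to the colors $|c,a\rangle$, and multiply by $y^{k_0}/(1-tz)$. A line entering with a negative color cannot change anything above the highest occupied level. So, by \eqref{eq:TL}, for large $k_0$ the left-hand side equals that of \eqref{eq:Cauchy}.

On the right, $R(z)|c,a\rangle=(1-z)|c,a\rangle+(1-t)z|a,c\rangle$. The first term gives the right-hand side of \eqref{eq:Cauchy} with the intermediate state restricted to the levels $\le k_0$. The second term gives a constant times $z^{k_0}\,\sL_{1/x}(a\to\beta')\,\sL_{1/y}(c\to\alpha')$, in which the intermediate state runs over a finite set independent of $k_0$. Let $k_0\to\infty$ and use monotone convergence in the first term.
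\end{proof}

\subsection{The correspondence}

Denote $\Pi=\prod_{i\le M,\,j\le N}\frac{1-x_iy_j}{1-tx_iy_j}$.

\begin{theorem}\label{thm:corr}
There is a sequence of moves transforming the model in the rectangle into a random pair of arrays $(\rho,\rho')$ of the same shape $\lambda$, with the law
\begin{equation}\label{eq:pair}
\Pi\cdot b_\lambda\,\wt(\rho)\,\wt(\rho').
\end{equation}
The array $\rho$ has entrances $a$, parameters $y$, and exits $H$. The array $\rho'$ has entrances $-c$, parameters $x$, and exits $-V$. The reversed moves transform \eqref{eq:pair} back into the model and also preserve $H$ and $V$.
\end{theorem}

\begin{proof}
Label the faces of the lattice so that the vertex $(i,j)$ lies between the faces $(i-1,j-1)$ and $(i,j)$. Let $\Gamma$ be a path of faces from $(M,0)$ to $(0,N)$ with unit steps up or to the left. Assign states to the faces of $\Gamma$, with empty states at both ends. Assign colors to all edges crossed by $\Gamma$ or lying to the northeast of it. Let $\mu_\Gamma$ give this assignment the product of the following weights:
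\begin{itemize}
\item $\langle A'|\sL_{y_j}(a_j\to\alpha)|A\rangle$ for a step up from $A$ to $A'$ across an edge of color $\alpha$ in row $j$;
\item $\langle A'|\sL_{x_i}(c_i\to\beta)|A\rangle$ for a step left from $A$ to $A'$ across an edge of color $\beta$ in column $i$;
\item the probability $W_{x_iy_j}$ for each vertex $(i,j)$ to the northeast of $\Gamma$, and $\frac{1-x_iy_j}{1-tx_iy_j}$ for each vertex to the southwest of it.
\end{itemize}

First let $\Gamma$ pass through the face $(0,0)$. Steps to the left do not increase $|A|$, and steps up do not decrease it. So all states are empty, the crossed edges carry the colors $c_i$ and $a_j$, and $\mu_\Gamma$ is the law of the model.

Next let $\Gamma'$ be obtained from $\Gamma$ by replacing the face $(i-1,j-1)$ with $(i,j)$. Sum $\mu_\Gamma$ over the state at $(i-1,j-1)$ and over the two colors entering the vertex $(i,j)$. By \eqref{eq:Cauchy}, the result equals the sum of $\mu_{\Gamma'}$ over the state at $(i,j)$. Thus all $\mu_\Gamma$ are probability measures, and a move leads from $\mu_\Gamma$ to $\mu_{\Gamma'}$. No move changes the colors exiting the rectangle.

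After $MN$ moves the path runs along the right and the top boundary. Let $\varnothing=A^0,\dots,A^N=A$ be the states on the right boundary, listed upwards, and let $\varnothing=E^0,\dots,E^M=A$ be the states on the top boundary, listed from left to right. Let $\alpha_j,\beta_i$ be the exiting colors. By Lemma \ref{lem:dual}, their joint law is
\[
\Pi\cdot\nr A\prod_{j=1}^N\langle A^j|\sL_{y_j}(a_j\to\alpha_j)|A^{j-1}\rangle\prod_{i=1}^M\langle (E^{i})^*|\sL_{x_i}(-c_i\to-\beta_i)|(E^{i-1})^*\rangle.
\]
Let $\rho$ consist of the states $I(A^j)$ and the exits $\max(\alpha_j,0)=H_j$. Let $\rho'$ consist of the states $I((E^i)^*)$ and the exits $\max(-\beta_i,0)=-V_i$. Fix $\rho,\rho',A$, put $I=I(A)$ and $J=J(A)$, and sum over everything else. Applying Lemma \ref{lem:merge}(b) repeatedly, we see that the two products become $\wt(\rho)\nr I/\nr A$ and $\wt(\rho')\nr J/\nr A$. To arrive at \eqref{eq:pair}, it remains to check that
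\begin{equation}\label{eq:MM}
\sum_{A\colon I(A)=I,\ J(A)=J}\frac{\nr I\,\nr J}{\nr A}=b_\lambda
\end{equation}
whenever $I$ and $J$ both have shape $\lambda$.

The sum factorizes over levels. At level $k$, the $t$-multinomial coefficient $(t;t)_{m_k(\lambda)}/\prod_i(t;t)_{I(k,i)}$ counts the words with content $I(k,\cdot)$ by inversions. Cut such a word into consecutive pieces of lengths $J(k,-1),J(k,-2),\dots$, and let $A(k,\cdot,c)$ be the content of the piece $c$. The inversions inside this piece are counted by $(t;t)_{J(k,c)}/\prod_i(t;t)_{A(k,i,c)}$, and the inversions between the pieces give the contribution of level $k$ to $\inv(A)$. This proves \eqref{eq:MM}.

The passage to $(\rho,\rho')$ is the last move. To reverse it, draw $A$ proportionally to $1/\nr A$. Then draw $(A^{j-1},\alpha_j)$ for $j=N,\dots,1$ proportionally to the summands in Lemma \ref{lem:merge}(b), and do the same on the top boundary.
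\end{proof}

Theorem \ref{thm:dec} follows by summing \eqref{eq:pair} over the arrays with given shape and exits.

\subsection{A box in the quadrant}

\begin{proof}[Proof of Corollaries \ref{cor:box} and \ref{cor:pos}]
Call the colors $j_0,\dots,j_1$ \emph{high}, the colors $-i_1,\dots,-i_0$ \emph{low}, and the colors between them \emph{middle}. Only high and middle colors enter $B$ from the left, and only middle and low colors enter it from below.

All other colors present in the rows $j_0,\dots,j_1$ are smaller than the high ones. By color merging, the high paths to the left of $B$ are therefore determined by the variables $\xi_{ij}$ in that part of these rows. The high paths in these rows to the right of $B$ are determined by the variables there and by the high colors exiting $B$ on the right. The same statements hold for the low paths below and above $B$. These four regions and $B$ are disjoint.

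Inside $B$ run an auxiliary model with the same variables $\xi_{ij}$ and with modified entering colors. Increase the high colors by $1$, decrease the low colors by $1$, and replace the middle colors by $1$ on the left side and by $-1$ on the bottom side. By color merging, the high and the low paths are the same as in the original model. The entering colors $a$ and $c$ of the auxiliary model are positive and negative, respectively, and they are independent of each other.

Conditionally on $a,c$, construct $\lambda$ by Theorem \ref{thm:dec}. The law of $\lambda$ does not depend on $a,c$. Given $a,c,\lambda$, the vectors $H$ and $V$ are independent, with the laws $F^a_\lambda(H;y)/P_\lambda(y)$ and $F^{-c}_\lambda(-V;x)/P_\lambda(x)$. Now $\mathcal H$ is a function of $H$ and of the variables to the left and to the right of $B$, and $\mathcal V$ is a function of $V$ and of the variables below and above $B$. This proves Corollary \ref{cor:box}.

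In the symmetric situation the two conditional laws are mirror images of each other, since \eqref{eq:rule} is invariant under reflection combined with negating the colors. Hence $\mathrm{Cov}(f(\mathcal H),f(\mathcal V^*))=\mathrm{Var}\,\mathbb E[f(\mathcal H)\mid\lambda]\ge0$.
\end{proof}

\section{Adding rows from below}\label{sec:below}

From now on we work with a single array with entrances $a_j=j$. Take $n=n'=N$ and lines of type $\sK$. We associate with row $j$ the positive color $j$ and the negative color $\bar j=j-N-1$, so that $\bar1=-N$ and $\bar N=-1$.

\subsection{Outward lines}

An \emph{outward line} visits the sites in the order opposite to that of Definition \ref{def:line}. It obeys the same rules, with $\varepsilon(d)$ replaced by $1-\varepsilon(d)$. Denote by $\sK'(e\to f)$ the operator of an outward line which enters level $1$ with the color $e$ and escapes to infinity with the color $f$.

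Negating the colors and reversing the direction of a line preserves deposits and pickups, and replaces $\varepsilon$ by $1-\varepsilon$. Together with Lemma \ref{lem:order} this gives
\begin{equation}\label{eq:tau}
\langle A'|\sK'(e\to f)|A\rangle=\langle A'^*|\sK(-f\to-e)|A^*\rangle.
\end{equation}

\begin{lemma}\label{lem:inv}
The operator $\sT(u)$ of type $\sK$ is invertible, and
\[
\langle A'|\sT(u)^{-1}(e\to\bar1)|A\rangle=\theta(e)\,t^{-\ell(A)}\,\langle A'|\sK'_{y}(e\to\bar1)|A\rangle,\qquad y=\frac1{ut^N},
\]
where $\theta(e)=-t^{N-1}$ for $e>0$ and $\theta(\bar j)=t^{j-1}$.
\end{lemma}

\begin{proof}
At a site $(k,i,c)$ we have $\sS|i,m\rangle=|i,m\rangle+|c,m+1\rangle$ and $\sS|c,m+1\rangle=|c,m+1\rangle+(1-t^{m+1})|i,m\rangle$. This $2\times2$ block has determinant $t^{m+1}$. It follows that $\sS^{-1}$ has the weights of an outward line, multiplied by three factors:
\begin{itemize}
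\item $t^{-m}$, where $m$ is the initial occupation number;
\item $t^{-1}$ if the line enters the site with the color $i$;
\item $-1$ for a deposit or a pickup.
\end{itemize}
The first factors multiply to $t^{-\ell(A)}$. Since the final color is negative, the signs multiply to $-1$ exactly when $e>0$. The line also receives $u^{-1}$ for each level that it enters with a positive color, and there are $r=|A'|-|A|$ such levels.

The factor $t^{-1}$ occurs once in each block of sites with fixed $k,c$ that the line enters with a positive color. In the outward direction the block $(k,\bar p)$ has the number $(k-1)N+p$. Since deposits and pickups alternate and the last of them is a deposit, the number of such blocks equals
\[
\sum_{k,i,p}\bigl((k-1)N+p\bigr)\bigl(A'(k,i,\bar p)-A(k,i,\bar p)\bigr).
\]
By conservation of colors, this is $Nr+1-N$ for $e>0$, and $Nr+1-j$ for $e=\bar j$.
\end{proof}

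\subsection{Commutation}

Let $N\ge2$, and abbreviate $U(b)=\sK_y(N\to b)$ and $U'(e)=\sK'_{y'}(e\to\bar1)$.

\begin{proposition}\label{prop:comm}
Let $A$ be a state in which no particle has any of the colors $1,N,\bar1,\bar N$. Then for all $y,y'$ we have
\begin{align}
U(b)\,U'(e)|A\rangle&=U'(e)\,U(b)|A\rangle,\qquad b\in\{\bar N,2,\dots,N\},\quad e\in\{1,\bar1,\dots,\overline{N-1}\},\label{eq:c1}\\
U(1)\,U'(1)|A\rangle&=U'(\bar N)\,U(\bar N)|A\rangle.\label{eq:c2}
\end{align}
\end{proposition}

\begin{proof}
Neither operator decreases $|A|$. So each matrix element is a polynomial in $y,y'$ which can be computed on a truncated chain, and we may take the parameters to be generic. Put $u_1=1/(y't^N)$, $u_2=1/y$, and $z=u_1/u_2$. By \eqref{eq:YB},
\[
\sT_1(u_1)^{-1}R(z)\,\sT_2(u_2)=\sT_2(u_2)\,R(z)\,\sT_1(u_1)^{-1}.
\]
Write $Y(e)=\sT(u_1)^{-1}(e\to\bar1)$ and $Z(b)=\sT(u_2)(N\to b)$, and take the matrix element from the colors $|e,N\rangle$ to $|\bar1,b\rangle$. On the right only the crossing term of $R$ contributes, because $N\ne\bar1$. We obtain
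\begin{align}
Z(b)Y(e)&=w(e,b)\,Y(e)Z(b),\qquad e\ne b,\label{eq:d1}\\
(1-z)\,Z(e)Y(e)&=(1-tz)\,Y(e)Z(e)+(1-t)\sum_{d\ne e}z^{\one_{e<d}}\,Y(d)Z(d).\label{eq:d2}
\end{align}

For $b,e$ as in \eqref{eq:c1} we have $w(e,b)=t$ if $b=\bar N$, and $w(e,b)=1$ otherwise. The operator $Z(b)$ increases $\ell(A)$ by one if $b=\bar N$, and preserves it otherwise. So $w(e,b)$ exactly compensates the change of the factor $t^{-\ell(A)}$ in Lemma \ref{lem:inv}, and \eqref{eq:d1} turns into \eqref{eq:c1}.

The colors $-1=\bar N$ and $1$ are adjacent. If we subtract \eqref{eq:d2} for $e=-1$ from \eqref{eq:d2} for $e=1$, all terms with $d\ne\pm1$ cancel. After dividing by $1-z$ we are left with
\[
Z(1)Y(1)-Z(-1)Y(-1)=Y(1)Z(1)-t\,Y(-1)Z(-1).
\]
By conservation of colors, $Z(1)|A\rangle=Y(-1)|A\rangle=0$. Hence $Z(1)Y(1)|A\rangle=-t\,Y(-1)Z(-1)|A\rangle$. Since $\theta(1)=-\theta(\bar N)$ and $Z(-1)$ increases $\ell(A)$ by one, this is \eqref{eq:c2}.
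\end{proof}

\subsection{Histories}

For an interval of rows $Q\subseteq[1,N]$, a \emph{$Q$-state} is a pair $(A,H)$, where $A$ uses only the colors $j,\bar j$ with $j\in Q$, and $H\subseteq Q\times Q$. The empty interval has the single state $(\varnothing,\varnothing)$.

\begin{definition}
A \emph{top step} leads from a $[p,q-1]$-state $(A,H)$ to a $[p,q]$-state $(A',H')$. It has the weight $\langle A'|\sK_{y_q}(q\to b)|A\rangle$, where either $b=\bar q$ and $H'=H$, or $b\in[p,q]$ and $H'=H\cup\{(b,q)\}$.

A \emph{bottom step} leads from a $[p+1,q]$-state to a $[p,q]$-state. It has the weight $\langle A'|\sK'_{y_p}(e\to\bar p)|A\rangle$, where either $e=p$ and $H'=H$, or $e=\bar j$ with $j\in[p,q]$ and $H'=H\cup\{(p,j)\}$.
\end{definition}

From the empty interval the two kinds of steps coincide. Each of them either adds the pair $(p,p)$ with weight $1$, or creates a particle at $(k,p,\bar p)$ with weight $y_p^k$.

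A \emph{history} along a chain of intervals $\varnothing=Q_0\subset Q_1\subset\dots\subset Q_N=[1,N]$, $|Q_r|=r$, is a sequence of $Q_r$-states connected by steps. Its weight is the product of the weights of the steps, and its shape is the shape of its last state. Every step either adds a pair containing the new row, or adds a particle. So if $(A_r,H_r)$ is the $Q_r$-state of a history and $H=H_N$, then
\begin{equation}\label{eq:count}
H_r=H_{Q_r},\qquad |H_{Q_r}|=r-\ell(A_r).
\end{equation}

\begin{proposition}\label{prop:steps}
\begin{enumerate}
\item[(a)] For $p<q$, the total weight of passing from a given $[p+1,q-1]$-state to a given $[p,q]$-state is the same whether the top step or the bottom step is made first.
\item[(b)] The total weight of all steps of a given kind, with parameter $y$, from a state of shape $\lambda$ to the states of shape $\lambda'$ equals $P_{\lambda'/\lambda}(y)$.
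\end{enumerate}
\end{proposition}

\begin{proof}
(a) By conservation of colors, the lines never acquire colors associated with rows outside $[p,q]$, and the corresponding sites stay empty. So we may assume that $p=1$ and $q=N$. If the pair $(1,N)$ is not added to $H$, then the added pairs determine $b$ and $e$ in the same way for both orders, and \eqref{eq:c1} applies. If the top step is made first, the pair $(1,N)$ arises only for $e=\bar N$, which forces $b=\bar N$. If the bottom step is made first, it arises only for $b=1$, which forces $e=1$. These are the two sides of \eqref{eq:c2}.

(b) For a top step combine Lemma \ref{lem:merge}(c) with \eqref{eq:HL}. The case of a bottom step follows by \eqref{eq:tau}.
\end{proof}

\section{Construction of the couplings}\label{sec:coup}

\subsection{Common steps}

Apply Theorem \ref{thm:corr} to $\omega$ to get a pair $(\rho,\rho')$. We leave $\rho'$ untouched and modify only $\rho$, by moves which preserve its shape. Since \eqref{eq:pair} links the two arrays only through the shape, it is enough to follow the weight of the object replacing $\rho$.

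First we lift $\rho=(I^j,H_j)_j$ to a history along the \emph{upward chain} $Q_j=[1,j]$. Put $b_j=H_j$ if $H_j>0$, and $b_j=\bar j$ otherwise. For $j=1,\dots,N$ draw a state $A_j$ with $I(A_j)=I^j$ with probability
\[
\frac{\langle A_j|\sK(j\to b_j)|A_{j-1}\rangle}{\langle I^j|\sB(j\to H_j)|I^{j-1}\rangle}.
\]
These probabilities sum to one by Lemma \ref{lem:merge}(c). Thus $\wt(\rho)$ is replaced by the weight of the history, and the final set of pairs is $H$. Conversely, forgetting the negative colors turns a history along the upward chain into an array.

Next, Proposition \ref{prop:steps}(a) provides a move which interchanges a top step and an adjacent bottom step by resampling the state between them. We call it a \emph{swap}. Swaps change the chain of intervals and preserve the last state of the history. The first step may be regarded as being of either kind, so swaps allow us to postpone the addition of row $1$ for as long as we like.

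\subsection{Flip}

\begin{proof}[Proof of Theorem \ref{thm:coup}(i)]
Using $N-1$ swaps, move the addition of row $1$ to the end. Then move the addition of row $2$ to the next to last place, and so on. After $\binom N2$ swaps we have a history along $[N,N]\subset[N-1,N]\subset\dots\subset[1,N]$ consisting of bottom steps, with the same last state.

Write $j^*=N+1-j$, so that $-\bar j=j^*$ and $-j=\overline{j^*}$. Replace every state $A$ by $A^*$ and every pair $(p,j)$ by $(j^*,p^*)$. By \eqref{eq:tau}, a bottom step adding row $p$ becomes a top step adding row $p^*$, with the same parameter and the same weight. So we obtain a history along the upward chain with parameters $(y_N,\dots,y_1)$. It has the same shape $\lambda$, and its set of pairs is the flip of $H$.

Forget the negative colors. Together with $\rho'$, the resulting array has the law \eqref{eq:pair} for the reversed row parameters. The reversed moves of Theorem \ref{thm:corr} now produce $\omega'$.
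\end{proof}

\subsection{Shift}

\begin{proof}[Proof of Theorem \ref{thm:coup}(ii)]
After $N-2$ swaps we have a history which adds the rows $2,\dots,N-1$, then row $1$, and then row $N$. Let $\lambda^0,\lambda^1,\lambda$ be the shapes of its last three states. By Proposition \ref{prop:steps}(b), the total weight of the histories with given first $N-2$ steps and given $\lambda^1,\lambda$ is the weight of these steps times
\begin{equation}\label{eq:two}
P_{\lambda^1/\lambda^0}(y_1)\,P_{\lambda/\lambda^1}(y_N).
\end{equation}

Now interchange $y_1$ and $y_N$, and consider the histories which add the rows $2,\dots,N-1$, then row $N$, and then row $1$. Their last two steps again have the parameters $y_1$ and $y_N$, in this order, so their total weight is again given by \eqref{eq:two}. Hence a move leads from the first family of histories to the second one. It keeps the first $N-2$ steps and the shapes $\lambda^1,\lambda$, and redraws the last two steps one after the other with these shapes prescribed. By \eqref{eq:count}, the new set of pairs $H'$ satisfies
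\[
H'_{[2,N-1]}=H_{[2,N-1]},\qquad |H'_{[2,N]}|=N-1-\ell(\lambda^1)=|H_{[1,N-1]}|.
\]
Return to the upward chain by $N-1$ swaps, forget the negative colors, and apply the reversed moves of Theorem \ref{thm:corr} with the interchanged parameters.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BGW}]
Use the same variables $\xi_{ij}$ in both models outside the box $B=[1,X]\times[k,Y+1]$. The two models then agree below row $k$. The colors entering $B$ from the left are $k,\dots,Y+1$, and those entering from below are smaller than $k$. After an increasing relabeling of the colors we are in the setting of Theorem \ref{thm:coup} with $N=Y+2-k$. Conditionally on the rows below $B$, couple the two configurations in $B$ by part (ii).

The identity $|H'_{[2,N]}|=|H_{[1,N-1]}|$ is the first claim.

Since $V'=V$, the colors smaller than $k$ exit the top of $B$ at the same places in both models. By color merging, their paths coincide in $[1,X]\times[Y+2,\infty)$. For $k'\le k$, $X'\le X$, and $Y'>Y$, the height function at $(X',Y')$ equals $Y'-k'+1-X'$ plus the number of paths of colors $<k'$ exiting the top of $[1,X']\times[1,Y']$. So it is the same in both models.

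Finally, since $H'_{[2,N-1]}=H_{[2,N-1]}$, the colors larger than $k$ exit the right side of $B$ at the same places in the rows $k+1,\dots,Y$. These rows have the same parameters in both models, and only colors $\le k$ enter them from below. By color merging, the paths of colors larger than $k$ coincide in $[X+1,\infty)\times[k+1,Y]$. This gives the equality of the height functions for $k'>k$, $X'\ge X$, and $Y'\le Y$.
\end{proof}

\end{document}
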